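\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ccc}{\mathbf c}
\newcommand{\xx}{\mathbf x}
\newcommand{\zz}{\mathbf z}
\newcommand{\ee}{\mathbf e}
\newcommand{\zC}{\mathbb C}
\newcommand{\zR}{\mathbb R}
\newcommand{\Pv}{\overset{\vee}{P}}

\begin{document}

\title[Polarization and integration by parts]{One integration by parts
gives the polarization constant of finite dimensional complex spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Banach space $X$, let $\ccc(k,X)$ be the least constant such that
$\Vert\Pv\Vert\le\ccc(k,X)\Vert P\Vert$ for all $k$-homogeneous
polynomials $P$ on $X$. Dimant, Galicer and Rodr\'iguez proved that
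$\ccc(k,X)^{1/k}\to1$ when $X$ is complex and finite dimensional. We give
a short proof that uses only calculus. It rests on one observation:
differentiating a polynomial along a unit vector does not increase its
norm in $L_2(e^{-2\Vert\zz\Vert}d\zz)$. The same argument yields
$\ccc(k,X)\le\binom{n+k-1}{k}$ for every complex space of dimension $n$.
\end{abstract}

\maketitle

\section{Introduction}

Polarization constants measure how well a symmetric multilinear form is
controlled by its values on the diagonal. Let $X\neq\{0\}$ be a Banach
space with closed unit ball $B_X$ and unit sphere $S_X$, and let
$\mathcal P(^kX)$ be the space of continuous scalar $k$-homogeneous
polynomials on $X$. Each $P\in\mathcal P(^kX)$ can be written as
$P(\xx)=\Pv(\xx,\dots,\xx)$ for exactly one symmetric $k$-linear form
$\Pv$, and we set
$$
\Vert P\Vert=\sup_{\xx\in B_X}|P(\xx)|,\qquad
\Vert\Pv\Vert=\sup_{\xx_1,\dots,\xx_k\in B_X}|\Pv(\xx_1,\dots,\xx_k)|.
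$$
As in \cite[Definition 1.40]{Dineen}, the \emph{$k$-polarization
constant} and the \emph{polarization constant} of $X$ are
$$
\ccc(k,X):=\sup_{0\ne P\in\mathcal P(^kX)}\frac{\Vert\Pv\Vert}{\Vert P\Vert},
\qquad
\ccc(X):=\limsup_{k\to\infty}\ccc(k,X)^{1/k}.
$$
Trivially $\ccc(k,X)\ge1$, with equality for Hilbert spaces by a theorem
of Banach \cite{Banach}. At the other end, $\ccc(k,X)\le k^k/k!$, with
equality for $\ell_1$ (see \cite{Harris}), so that $\ccc(\ell_1)=e$.

Dimant, Galicer and Rodr\'iguez \cite[Theorem 1.1]{DGR} discovered that
such exponential growth cannot occur in a finite dimensional complex
space. Our purpose is to give a simpler proof of their theorem, which
comes with an explicit estimate.

\begin{thm}\label{main}
Let $X$ be a complex Banach space of finite dimension $n\ge1$. Then
$\ccc(X)=1$. More precisely,
\begin{equation}\label{estimate}
\ccc(k,X)\le\frac{1}{r^k(1-r)^n}
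\qquad\text{for all $k\ge1$ and $0<r<1$.}
\end{equation}
\end{thm}

The proof in \cite{DGR} has three steps. It starts from a formula of
Sarantopoulos \cite[Proposition 4]{Sar} that expresses
$\ccc(k,\ell_1^d(\zC))$ as a maximum over the partitions of $k$. It then
estimates this maximum, most quickly by a referee's argument based on
Stirling's formula, which also appears in \cite{CS}. Finally, it uses a
net of $S_X$ and successive approximations to realize $X$, up to a factor
$1+\varepsilon$, as a quotient of $\ell_1^d(\zC)$, where $d$ depends on
$\varepsilon$. Another proof follows from the work of Finski
\cite[Theorem 3.13]{Finski}, who used the Ohsawa--Takegoshi extension
theorem to obtain a stronger result: the injective and projective norms
on the symmetric powers of $X$ differ by a subexponential factor.

None of these ingredients is needed here. The number
$k!\,\Pv(\xx_1,\dots,\xx_k)$ is the result of differentiating $P$ once
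along each $\xx_j$. In the uniform norm, a single differentiation may
lose a factor close to $e$ beyond the degree, even on $\ell_1^2(\zC)$, so
that estimating one derivative at a time looks hopeless. The loss
disappears in $L_2(e^{-2\Vert\zz\Vert}d\zz)$. There, one integration by
parts shows that each of these derivatives is a contraction
(Lemma \ref{contraction}), and the theorem follows by applying this $k$
times.

Integrating by parts against a weight is a classical device for spaces of
entire functions. With a Gaussian weight it gives Bargmann's relation
\cite{Bargmann} that differentiation and multiplication by a coordinate
are adjoint. In one variable it is also known that differentiation is
bounded for weights such as $e^{-\alpha|z|}$; see \cite{HL} for supremum
norms and \cite{BMW,Mengestie} for integral norms. What we add is the
choice of a weight built from the norm of $X$, which gives the constant
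$1$ in all directions of $B_X$ at once, and its use for polarization. We
have not found this argument in the literature.

Section \ref{proof} begins with the complete proof of Theorem \ref{main}.
The rest of that section contains by-products that the proof does not
depend on, among them the bound $\ccc(k,X)\le\binom{n+k-1}{k}$.

\section{Finite dimensional complex spaces}\label{proof}

We identify $X$ with $\zC^n$ endowed with a norm $\Vert\cdot\Vert$, and
write $d\zz$ for Lebesgue measure. Let $\mu$ be the probability measure
proportional to $e^{-2\Vert\zz\Vert}d\zz$. Polynomials on $X$ are always
holomorphic, and they all belong to $L_2(\mu)$.

Let $D_\xx$ be the real directional derivative along $\xx\in X$, and let
$$
\partial_\xx:=\tfrac12\,(D_\xx-iD_{i\xx})
$$
be the corresponding complex (Wirtinger) derivative. A polynomial $g$
satisfies $D_{i\xx}g=iD_\xx g$, hence $\partial_\xx g=D_\xx g$ and
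$\partial_\xx\overline g=0$.

\begin{lem}\label{contraction}
For every polynomial $f$ on $X$ and every $\xx\in B_X$,
$$
\Vert\partial_\xx f\Vert_{L_2(\mu)}\le\Vert f\Vert_{L_2(\mu)}.
$$
\end{lem}

\begin{proof}
As the norm need not be differentiable, we convolve it with a smooth
probability density supported in $\varepsilon B_X$. By the triangle
inequality, the resulting smooth real function $N$ is $1$-Lipschitz on
$X$ and differs from the norm by at most $\varepsilon$. For every
$\lambda\in\zC$ with $|\lambda|=1$ we have
$$
2\operatorname{Re}(\lambda\,\partial_\xx N)=D_{\lambda\xx}N
\le\Vert\lambda\xx\Vert\le1,
$$
and therefore $|2\,\partial_\xx N|\le1$.

Put $g=\partial_\xx f$. Since $\partial_\xx\overline g=0$, integration by
parts gives
$$
\int(\partial_\xx f)\,\overline g\,e^{-2N}d\zz
=\int f\,\overline g\,(2\,\partial_\xx N)\,e^{-2N}d\zz.
$$
There are no boundary terms, because $f\overline ge^{-2N}$ and its first
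derivatives decay exponentially. Taking absolute values and letting
$\varepsilon\to0$, we obtain
\begin{equation}\label{key}
\int|g|^2\,d\mu\le\int|f|\,|g|\,d\mu .
\end{equation}
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $P\in\mathcal P(^kX)$ with $\Vert P\Vert=1$, vectors
$\xx_1,\dots,\xx_k\in B_X$ and $0<r<1$. Iterating the identity
$\partial_\xx P(\zz)=k\Pv(\xx,\zz,\dots,\zz)$, we see that
$\partial_{\xx_1}\cdots\partial_{\xx_k}P$ is the constant
$k!\,\Pv(\xx_1,\dots,\xx_k)$. By the exponential series,
$|P(\zz)|\le\Vert\zz\Vert^k\le k!\,r^{-k}e^{r\Vert\zz\Vert}$. Hence $k$
applications of Lemma \ref{contraction} give
$$
|\Pv(\xx_1,\dots,\xx_k)|
\le\frac{\Vert P\Vert_{L_2(\mu)}}{k!}
\le\frac1{r^k}\left(\frac{\int e^{-2(1-r)\Vert\zz\Vert}\,d\zz}
{\int e^{-2\Vert\zz\Vert}\,d\zz}\right)^{1/2}
=\frac{1}{r^k(1-r)^n},
$$
where the last step is the substitution $\zz\mapsto\zz/(1-r)$ in
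$\zC^n=\zR^{2n}$. This is \eqref{estimate}. Taking $k$th roots yields
$1\le\ccc(X)\le1/r$, and we let $r\to1$.
\end{proof}

\subsection{Consequences}

The choice $r=k/(k+1)$ in \eqref{estimate} already shows that
$\ccc(k,X)\le e(k+1)^n$, so the growth in $k$ is at most polynomial.
Reading \eqref{key} on the unit sphere gives a better constant.

\begin{prop}\label{binomial}
If $X$ is a complex space of dimension $n$, then
$$
\ccc(k,X)\le\binom{n+k-1}{k}\le(k+1)^{n-1}\qquad\text{for all }k\ge1.
$$
\end{prop}

\begin{proof}
Let $\sigma$ be the probability measure on $S_X$ for which $\sigma(A)$ is
proportional to the volume of $\{t\zz:0\le t\le1,\ \zz\in A\}$. In polar
coordinates, $\mu$ is proportional to $t^{2n-1}e^{-2t}\,dt\,d\sigma$.

Let $f$ be a $j$-homogeneous polynomial with $j\ge1$, let $\xx\in B_X$
and put $g=\partial_\xx f$. The functions $|g|^2$ and $|f||g|$ are
positively homogeneous of degrees $2j-2$ and $2j-1$, and
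$$
\int_0^\infty t^{2n+2j-2}e^{-2t}\,dt
=(n+j-1)\int_0^\infty t^{2n+2j-3}e^{-2t}\,dt .
$$
Thus \eqref{key} becomes $\int|g|^2d\sigma\le(n+j-1)\int|f||g|\,d\sigma$,
and the Cauchy--Schwarz inequality gives
$$
\Vert\partial_\xx f\Vert_{L_2(\sigma)}\le(n+j-1)\Vert f\Vert_{L_2(\sigma)}.
$$
Using this for $j=1,\dots,k$ we get, for $P\in\mathcal P(^kX)$ and
$\xx_1,\dots,\xx_k\in B_X$,
$$
k!\,|\Pv(\xx_1,\dots,\xx_k)|
\le n(n+1)\cdots(n+k-1)\,\Vert P\Vert_{L_2(\sigma)}.
$$
Since $\Vert P\Vert_{L_2(\sigma)}\le\Vert P\Vert$, the first inequality
follows. The second holds because
$\binom{n+k-1}{k}=\prod_{j=1}^{n-1}(1+k/j)$.
\end{proof}

\begin{rem}
The same binomial coefficients arise when one expands the kernel of the
classical Cauchy--Leray formula for smooth convex domains (see
\cite[Chapter IV]{Range}). Proposition \ref{binomial} is therefore to be
expected from that theory, but the argument above needs no integral
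representation.
\end{rem}

It is shown in \cite{DGR} that the radius of convergence of a power
series $\sum P_k$ on $X$ can be computed with $\Vert\Pv_k\Vert$ in place
of $\Vert P_k\Vert$. The next statement is a quantitative form of that
fact.

\begin{cor}
Let $X$ be a complex space of dimension $n$ and let $Y$ be a complex
Banach space. Let $f$ be a bounded holomorphic map from the open unit
ball of $X$ into $Y$, with Taylor series $\sum_{k\ge0}P_k$ at the origin.
Then, with the convention $\Pv_0=f(0)$,
$$
\sum_{k=0}^\infty\Vert\Pv_k\Vert\,r^k\le\frac{\Vert f\Vert_\infty}{(1-r)^n}
\qquad\text{for }0<r<1.
$$
\end{cor}

\begin{proof}
Cauchy's inequalities give $\Vert P_k\Vert\le\Vert f\Vert_\infty$.
Applying Proposition \ref{binomial} to $\varphi\circ P_k$ for all
$\varphi\in B_{Y^*}$, we get
$\Vert\Pv_k\Vert\le\binom{n+k-1}{k}\Vert f\Vert_\infty$. It remains to
sum the binomial series.
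\end{proof}

Since \eqref{estimate} depends on $X$ only through its dimension, we may
let the dimension grow with the degree. The range obtained in this way is
the largest possible.

\begin{cor}
For a sequence $(n_k)$ of positive integers, the following are
equivalent.
\begin{enumerate}
\item $n_k/k\to0$.
\item $\ccc(k,X_k)^{1/k}\to1$ for every sequence of complex spaces $X_k$
with $\dim X_k=n_k$.
\end{enumerate}
\end{cor}

\begin{proof}
If (1) holds, then \eqref{estimate} gives
$\limsup_k\ccc(k,X_k)^{1/k}\le1/r$ for every $0<r<1$, and (2) follows.

For the converse we use the usual test polynomials, the monomials on
$X_k=\ell_1^{n_k}(\zC)$. Put $m=\min\{n_k,k\}$, $l=k-m+1$ and
$P(\zz)=z_1^{\,l}z_2\cdots z_m$. The weighted arithmetic--geometric mean
inequality gives $\Vert P\Vert=l^l/k^k$. On the other hand,
$\Pv(\ee_1,\dots,\ee_1,\ee_2,\dots,\ee_m)=l!/k!$, where the basis vector
$\ee_1$ is repeated $l$ times. Therefore
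$$
\ccc(k,X_k)\ge\frac{k^k/k!}{l^l/l!}
=\prod_{j=l}^{k-1}\Bigl(1+\frac1j\Bigr)^j\ge2^{m-1}.
$$
So (2) forces $\min\{n_k,k\}/k\to0$, which is (1).
\end{proof}

\subsection{Real scalars}

The proof of Lemma \ref{contraction} depends on the identity
$\partial_\xx\overline g=0$, thanks to which the derivative falls on the
weight alone. Over $\zR$ the integration by parts leaves an extra term
containing a second derivative of $f$. This obstruction cannot be
avoided, since $\ccc(\ell_1^2(\zR))\ge\sqrt[4]2$ by \cite{DGR}.
Mu\~noz-Fern\'andez and Rodr\'iguez-Vidanes \cite{MR} have recently
computed $\ccc(\ell_1^n(\zR))$ and shown that it is the largest
polarization constant of an $n$-dimensional real space.

\end{document}
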